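\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\LL}{\mathcal L}
\newcommand{\W}{\mathcal W}
\newcommand{\G}{\mathcal G}
\newcommand{\EE}{\mathcal E}
\newcommand{\X}{\mathbf X}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}

\title{\bf Biological invasions along a line with arbitrary nonlocal diffusion: speed, shape and optimal delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a Fisher-KPP equation in a half plane, coupled with a line on which individuals move according to an arbitrary L\'evy generator. No symmetry, regularity or moment condition is imposed. If the linearised system reaches a point at time $T$, we prove that the nonlinear system invades it by the time $T+\frac1{f'(0)}\ln T+O(\sqrt{\ln T})$. This is uniform with respect to the point and to the generator, and the coefficient $1/f'(0)$ is optimal.

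We deduce the spreading speed and the asymptotic shape for every generator, with exact criteria for enhancement and for acceleration. For subexponential kernels we obtain a closed formula for the invasion time, up to a logarithmic error. Lastly, we find how the speed depends on the intensity and the range of the kernel.
\end{abstract}

\tableofcontents

\section{Biological invasions in the presence of a line}

A road can speed up an invasion in the territory that it crosses. The size of this effect depends on how individuals travel along the road, and it has been studied for one family of motions at a time. Here we treat all translation invariant Markovian motions together.

\subsection{The model}

Let $v(t,x,y)$ be the density in the field $\Omega=\R\times[0,\infty)$, and $u(t,x)$ the density on the road. We consider
\begin{equation}\label{sys}
\left\{\begin{array}{rll}
\partial_tv-d\Delta v=&f(v)&\quad(t>0,\ x\in\R,\ y>0)\\
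-d\partial_yv=&\mu u-\nu v&\quad(t>0,\ x\in\R,\ y=0)\\
\partial_tu-\LL u=&\nu v-\mu u&\quad(t>0,\ x\in\R,\ y=0),
\end{array}\right.
\end{equation}
with $d,\mu,\nu>0$. The initial datum is $(0,v_0)$, where $v_0\ge0$, $v_0\not\equiv0$, is continuous and compactly supported. The function $f$ is $C^2$ and, with $r:=f'(0)$,
\[
f(0)=f(1)=0,\qquad 0<f(s)\le rs\ \text{ on }(0,1),\qquad f<0\ \text{ on }(1,\infty).
\]
We write $c_K=2\sqrt{dr}$ and $a_K=\sqrt{r/d}$. The operator $\LL$ is the generator of any L\'evy process $\Xi$ on $\R$:
\[
\LL u(x)=\alpha_2u''(x)+\alpha_1u'(x)+\int\big(u(x+z)-u(x)-zu'(x)\one_{|z|\le1}\big)\Pi(dz),
\]
where $\alpha_2\ge0$, $\alpha_1\in\R$ and $\int\min(1,z^2)\,\Pi(dz)<\infty$. This includes local and fractional diffusion, pure transport, and
\begin{equation}\label{DJ}
\LL u=D(K_L*u-u),\qquad K_L(x)=L^{-1}K(x/L),
\end{equation}
for any probability kernel $K$.

\subsection{Earlier work}

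Berestycki, Roquejoffre and Rossi introduced the model with $\LL=D\partial_{xx}$ in \cite{BRR13}, and found its asymptotic shape in \cite{BRR16}. Hamilton-Jacobi descriptions of local roads are given in \cite{HL,HQS}. With a fractional Laplacian on the road, the front moves exponentially fast \cite{BCRR}. Its position was refined in \cite{CR} by means of a precise expansion of the linearised solution.

Our starting point is \cite[Theorem 2.3]{BRR}. It concerns \eqref{DJ} with $K$ smooth, even and supported in $[-1,1]$. It gives a spreading speed $c_*$ along the road, which exceeds $c_K$ exactly when $D$ exceeds a threshold $D_*$. It also states that $c_*/\sqrt{DL^2}$ converges as $DL^2\to\infty$. Its authors expect a similar result for rapidly decaying kernels.

For a single equation without a road, thin tails lead to a logarithmic delay \cite{Br,Gr} and heavy tails to acceleration \cite{Ga,BGHP,FT,Hu}. These works use barriers adapted to the tail of the kernel. We compare \eqref{sys} with its linearisation without computing either solution, which is why no assumption on $\LL$ is needed.

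The results are stated in Section~\ref{s:results}. Section~\ref{s:ivp} contains the probabilistic representation and the local estimates. We prove the main theorem in Section~\ref{s:time}, draw its consequences in Section~\ref{s:speed}, and discuss them in Section~\ref{s:disc}. Optimality is proved in the Appendix.

\section{Main results}\label{s:results}

\subsection{The invasion time}

Let $(\bar u,\bar v)$ solve \eqref{sys} with $f(v)$ replaced by $rv$, with the same initial datum. For $P=(x,y)\in\Omega$, set
\[
T(P)=\inf\{t\ge0:\ \bar v(t,P)\ge1\}.
\]

\begin{theorem}\label{main}
There are $C,\eta_0>0$, depending on $d,\mu,\nu,f,v_0$ but not on $\LL$, with the following properties. For $P\in\Omega$, write $T=T(P)$ and
\[
T^+=T+\frac1r\ln(2+T)+C\sqrt{\ln(2+T)}.
\]
\begin{enumerate}
\item[(i)] For all $t\ge0$, $v(t,P)\le Ce^{-r(T-t)/2}$. If $y=0$, the same bound holds for $u(t,x)$.
\item[(ii)] For all $t\ge T^+$, $v(t,P)\ge\eta_0$.
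\item[(iii)] For fixed $\LL$, $v(t,P)\to1$ as $t-T^+\to+\infty$, uniformly in $P$. If $y=0$, then also $u(t,x)\to\nu/\mu$.
\end{enumerate}
\end{theorem}

The coefficient $1/r$ cannot be lowered, even within the class considered in \cite{BRR}.

\begin{proposition}\label{optimal}
Let $K$ be an even, compactly supported probability density, and let $\gamma<1/r$. There are $D,L>0$ such that, for the operator \eqref{DJ} and $T=T(x,0)$,
\[
v(T+\gamma\ln T,x,0)\to0\quad\text{as }x\to+\infty.
\]
\end{proposition}

\subsection{Spreading speed and asymptotic shape}

Let $\psi(a)=\ln\E e^{-a\Xi_1}\in(-\infty,+\infty]$, so that $\LL e^{-ax}=\psi(a)e^{-ax}$ when $\psi(a)$ is finite. For \eqref{DJ}, we have $\psi(a)=D\varphi(La)$ with $\varphi(a)=\int(e^{az}-1)K(dz)$. Put $\sigma(a,b)=r+d(a^2+b^2)$ and
\[
\W=\Big\{(a,b)\in\R\times[0,\infty):\ \psi(a)\le\sigma(a,b)+\frac{d\mu b}{\nu+db}\Big\},\qquad
N(x,y)=\sup_{(a,b)\in\W}\frac{ax+by}{\sigma(a,b)}.
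\]
The set $\W$ indexes the plane wave supersolutions used in \cite{BRR13,BRR}. A related dual formula for a local road appears in \cite{HQS}.

\begin{theorem}\label{speed}
For every $\LL$, we have $T(P)=N(P)+o(|P|)$ as $|P|\to\infty$. In particular, let $c_*^\pm=1/N(\pm1,0)\in[c_K,+\infty]$. Then, as $t\to\infty$ and locally uniformly in $y$,
\[
\sup_{0\le\pm x\le ct}\big|(u,v)-(\nu/\mu,1)\big|\to0\ \text{ if }0<c<c_*^\pm,\qquad
\sup_{\pm x\ge ct}|(u,v)|\to0\ \text{ if }c>c_*^\pm.
\]
Moreover:
\begin{enumerate}
\item[(i)] $c_*^\pm<\infty$ if and only if $\psi(\pm a)<\infty$ for some $a>0$;
\item[(ii)] $c_*^\pm=c_K$ if and only if $\psi(\pm a_K)\le2r$.
\end{enumerate}
\end{theorem}

The asymptotic shape is therefore the convex set $\{N\le1\}$. For \eqref{DJ} with $K$ even, the threshold is $D_*=2r/\varphi(La_K)$. This is the value found in \cite{BRR}, except that it may now vanish.

\subsection{Further properties: heavy tails, intensity and range}

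We call a probability density $K$ \emph{subexponential} if it is continuous and positive and if, as $|x|\to\infty$,
\[
K(x)\to0,\qquad \frac{K(x+z)}{K(x)}\to1\ \text{ locally uniformly in }z,\qquad \frac{K*K(x)}{K(x)}\to2.
\]

\begin{theorem}\label{heavy}
Let $\LL u=D(K*u-u)$ with $K$ subexponential. Set $\vartheta(z)=\frac1{2r}\ln\frac{\max K}{K(z)}$ and
\[
T_K(x,y)=\min_{z\in\R}\left\{\vartheta(z)+\sqrt{\vartheta(z)^2+\frac{(x-z)^2+y^2}{c_K^2}}\right\}.
\]
Then $|T-T_K|\le C\ln(2+T_K)$ in $\Omega$, where $C$ may depend on $D$ and $K$.
\end{theorem}

For instance, if $K$ is proportional to $e^{-|x|^\beta}$ with $0<\beta<1$, the point $(x,0)$ is invaded at time
\begin{equation}\label{weibull}
\frac{|x|^\beta}r-(1+o(1))\frac{d\beta^2}{r^2}|x|^{3\beta-2}+O(\ln|x|).
\end{equation}

\begin{theorem}\label{scaling}
Let $\LL$ be given by \eqref{DJ}, where $K$ is an even probability density and $\varphi(a)<\infty$ for some $a>0$. Set
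\[
\Theta(D)=\inf\Big\{\frac{r+db^2}a:\ a>0,\ b\ge0,\ D\varphi(a)\le r+db^2+\frac{d\mu b}{\nu+db}\Big\}.
\]
Then, for all $D,L>0$, the speed $c_*=c_*^\pm$ satisfies
\[
L\Theta(D)\le c_*\le L\Theta(D)+\frac{c_K^2}{2L\Theta(D)}.
\]
The function $\Theta(D)/\sqrt D$ is nonincreasing. It tends to $+\infty$ as $D\to0$, and to a positive limit as $D\to\infty$.
\end{theorem}

Hence $c_*\sim L\Theta(D)$ whenever $DL^2\to\infty$. The last assertion of \cite[Theorem 2.3]{BRR} holds if $D\to\infty$ as well, but it needs such a proviso. Indeed, for $L=1/D$ and $D\to0$, the ratio $c_*/\sqrt{DL^2}$ is unbounded.

\section{Initial value problem and a priori bounds}\label{s:ivp}

In Sections \ref{s:ivp} and \ref{s:time}, the positive constants $c,C$ depend only on $d,\mu,\nu,f,v_0$.

We regard $U=\frac\mu\nu u$ on the road and $U=v$ in the field as one function on the disjoint union of $\R$ and $\Omega$, and we define $\bar U$ likewise. For $f=0$, \eqref{sys} is the backward equation of a Markov process $\X_s$. In the field, it is a reflected Brownian motion. It enters the road at rate $\nu/d$ per unit of local time, moves there like $\Xi$, and leaves at rate $\mu$.

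Let $\tau(s)$ be the time spent in the field up to time $s$. In this clock the process is explicit. Let $B=(B^1,B^2)$ be a Brownian motion with generator $d\Delta$. Let $Z=(S,R)$ be an independent compound Poisson process of rate $\nu/d$, with jumps distributed as $(\mathsf t,\Xi_{\mathsf t})$, where $\mathsf t$ is an independent exponential time of parameter $\mu$. Starting from $P=(x,y)$, the local time, the position and the true time are
\[
\ell_\tau=\max_{s\le\tau}(-y-B^2_s)^+,\quad X_\tau=x+B^1_\tau+R_{\ell_\tau},\quad Y_\tau=y+B^2_\tau+\ell_\tau,\quad \Sigma_\tau=\tau+S_{\ell_\tau}.
\]
Solutions are understood in the mild sense:
\begin{equation}\label{mild}
U(t,\cdot)=\E\Big[U(0,\X_t)+\int_0^tf\big(U(t-s,\X_s)\big)\,d\tau(s)\Big].
\end{equation}
Picard iteration gives a unique continuous solution, and the comparison principle. By It\^o's formula, bounded classical solutions satisfy \eqref{mild}. We have $U\le\bar U$ and $0\le U\le M:=\max(1,\sup v_0)$. We fix $A\ge r$ such that $f(s)\ge rs-As^2$ on $[0,M]$.

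Since $u\ge0$, the function $v$ is a supersolution of the problem with the Robin condition $-d\partial_yv+\nu v=0$, which does not involve $\LL$. The Robin heat kernel dominates the Dirichlet one. For times in $[1,2]$ and points at bounded distance from each other, it is bounded below by a positive constant.

Choose $\rho$ so that the principal Dirichlet eigenvalue of $-d\Delta$ in a disc of radius $\rho$ is $r/4$. Let $\phi_P$ be the eigenfunction in the disc centred at $P+(0,\rho+1)$, with maximum $1$ and extended by $0$. Fix $\eta\in(0,1)$ such that $f(s)\ge3rs/4$ on $[0,\eta]$. By comparison in the disc,
\begin{equation}\label{grow}
v(t_0,\cdot)\ge\delta\phi_P\quad\Longrightarrow\quad v(t_0+s,\cdot)\ge\min(\delta e^{rs/2},\eta)\,\phi_P\quad\text{for }s\ge0.
\end{equation}
The same holds for $\bar v$ without the truncation at $\eta$.

\begin{lemma}\label{local}
\begin{enumerate}
\item[(a)] For $t\ge1$, $v(t,\cdot)\ge c$ on $[-4,4]\times[0,3]$.
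\item[(b)] For $t\ge0$, $s\ge1$ and $|x'-x|\le1$, $\bar U(t+s,x',\cdot)\ge ce^{rs/2}\bar U(t,x,\cdot)$.
\item[(c)] Let $\delta>0$ be small, and assume $v(t_0,P')\ge\delta$ for all $P'\in\Omega$ with $|P'-P|\le1$. Then $v(t,\cdot)\ge\eta\phi_P$ for $t\ge t_0+\frac1r\ln\frac1\delta+C\ln\ln\frac1\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel bound gives $v(1,\cdot)\ge c\phi_{(0,0)}$. Apply \eqref{grow}, and then the kernel bound over one more unit of time; for times in $[1,2]$, apply the kernel bound directly. This proves (a). It also proves (b) for $t=0$, and the general case follows by linearity, translation invariance and comparison.

For (c), let $w\le1$ be the Robin heat evolution of the indicator of $\{|P'-P|\le1\}$. Let $q'=rq-Aq^2$ with $q(0)=\delta$. Then $qw$ is a subsolution. At $s=\frac1r\ln\frac1\delta$ we have $q(s)\ge c$, and the Dirichlet kernel gives $w(s,\cdot)\ge cs^{-2}\phi_P$. We conclude with \eqref{grow}.
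\end{proof}

\begin{lemma}\label{conv}
Fix $\LL$. Then $\limsup_{t\to\infty}\sup U(t,\cdot)\le1$. Moreover, for each $\e>0$ there is $s_\e$, independent of $P$ and $t_0$, such that $v(t_0,\cdot)\ge\eta\phi_P$ implies $v(t,P)\ge1-\e$ for $t\ge t_0+s_\e$. If $y=0$, the same holds for $\frac\mu\nu u(t,x)$.
\end{lemma}

\begin{proof}
We follow \cite[Proposition 2.2]{BRR}. A bounded steady state independent of $x$ satisfies $-dv''=f(v)$ and $v'(0)=0$. If $0<v\le1$ or $v\ge1$, it is concave or convex, hence equal to $1$.

The solution with datum $M$ therefore decreases to $1$. The convergence is uniform, by Dini's theorem for bounded $y$ and by comparison with $q'=f(q)$ for large $y$.

For $0<\delta\le\eta$, the solution with datum $(0,\delta\phi_{(0,0)})$ increases to the smallest steady state above this datum. By the strong maximum principle, this state lies above all small horizontal translates of the datum. It thus lies above its own small translates, so it is independent of $x$ and equal to $1$. The convergence is locally uniform. With the kernel bound, this proves the claim for $y\le y_0$, whatever $y_0$. For $y\ge y_0$ with $y_0$ large, compare with the Dirichlet problem in the disc of radius $y_0$ centred at $P$, and use \cite{AW}.
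\end{proof}

\section{The invasion time}\label{s:time}

\subsection{The linearised system}

We sort the paths by their time $n$ in the field, their local time $m$ and their horizontal displacement $\xi$ in the field. Fix a large constant $C_1\ge2c_K+2$. A \emph{window} for $P=(x,y)$ is a triple of integers $j=(n,m,\xi)$ with $n,m\ge1$ and $h+|\xi|\le C_1n$, where $h:=y+m$. Set
\[
p_j=\PP\big(n+S_m\le t,\ |x+\xi+R_m|\le1\big),\qquad
\Phi_j=\frac h{n^2}\exp\Big(rn-\frac{\xi^2+h^2}{4dn}\Big)p_j,
\]
and $\Phi(t,P)=\sum_j\Phi_j$. At most $Ct^3$ terms are nonzero, and $\Phi$ is nondecreasing in $t$. Replacing $n$ by $n+s$ gives
\begin{equation}\label{Phigrow}
\Phi(t+s,P)\ge(1+s)^{-2}e^{rs}\Phi(t,P)\qquad(s=1,2,\dots).
\end{equation}

\begin{lemma}\label{lin}
If $P,P'\in\Omega$ and $|P-P'|\le1$, then $\int_0^t\bar v(s,P)\,ds\le C\Phi(t+3,P')+C$.
\end{lemma}

\begin{proof}
By the Feynman-Kac formula and a change of clock, the integral equals
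\[
\int_0^te^{r\tau}\,\E\big[v_0(X_\tau,Y_\tau);\ \Sigma_\tau\le t\big]\,d\tau.
\]
Fix $\tau$, and put $n=\lceil\tau\rceil+2$ and $m=\lfloor\ell_\tau\rfloor+2$. Assume that $(X_\tau,Y_\tau)$ is in the support of $v_0$, and write $P'=(x',y')$. With conditional probability at least $c$, the following three things happen: $y+B^2$ first reaches $-m$ during $[n-1,n]$; $Z$ has no jump in $(\ell_\tau,m]$; and $|x'+B^1_n+R_m|\le1/2$.

Sum over $m$ and over the integer $\xi$ nearest to $B^1_n$. Recall that the first passage time at distance $h$ has density $h(4\pi ds^3)^{-1/2}e^{-h^2/4ds}$. By independence, the integral is at most
\[
C\sum_{n,m,\xi}e^{C(h+|\xi|)/n}\,\Phi_{(n,m,\xi)}(t+3,P'),
\]
where $h=y'+m$ and the triples are unrestricted. If $C_1$ is large, the terms with $h+|\xi|>C_1n$ have a bounded sum.
\end{proof}

\subsection{The cost of travelling on the road}

Nothing is known about the law of $Z$. The next lemma replaces the exponential change of measure that would be available for thin tails. Its proof is a pointwise form of the argument behind Shearer's entropy inequality \cite{CGFS}.

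\begin{lemma}\label{cost}
Let $\mathsf z_1,\dots,\mathsf z_m$ be i.i.d. Let $\mathcal B$ be an event invariant under their cyclic permutations, and let $0<p\le\PP(\mathcal B)$. There is a law $\Q$ for $(\mathsf z_1,\dots,\mathsf z_m)\in\mathcal B$, jointly with a random function $\Lambda:\R\to\R$, such that:
\begin{enumerate}
\item[(a)] $\Lambda(0)=0$ and $\Lambda(z+m)=\Lambda(z)+\ln\frac1p$;
\item[(b)] for each $z_0$, the function $\Lambda(z_0+\cdot)-\Lambda(z_0)$ has the same law as $\Lambda$;
\item[(c)] if $0\le z\le m$ and $G\ge0$ depends only on $\mathsf z_1,\dots,\mathsf z_{\lfloor z\rfloor}$, then $\E_\Q[Ge^{-\Lambda(z)}]\le\E G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding $\frac zm\ln\frac{\PP(\mathcal B)}p$ to $\Lambda$ reduces the proof to the case $p=\PP(\mathcal B)$. Let $\rho_i=\PP(\mathcal B\mid\mathsf z_1,\dots,\mathsf z_i)$, which is a.s.\ positive on $\mathcal B$. Put $g(i)=\ln\rho_i$ for $0\le i\le m$, and extend $g$ by $g(i+m)=g(i)+\ln\frac1p$.

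Let $0\le k<m$ and $0\le i\le m$. Let $G\ge0$ be a function of $\mathsf z_{k+1},\dots,\mathsf z_{k+i}$, with indices modulo $m$. We claim that
\begin{equation}\label{arc}
\E\big[Ge^{g(k)-g(k+i)}\mid\mathcal B\big]\le\E G.
\end{equation}
If $k+i\le m$, the left side is $p^{-1}\E[\one_{\mathcal B}G\rho_k/\rho_{k+i}]\le p^{-1}\E[G\rho_k]=\E G$, because $G$ and $\rho_k$ are independent. If $k+i=m+i'$ with $i'\ge1$, then $i'\le k$ and the left side is $\E[\one_{\mathcal B}G\rho_k/\rho_{i'}]$. Bound $\one_{\mathcal B}$ by $\one_{\rho_{i'}>0}$ and integrate over $\mathsf z_{i'+1},\dots,\mathsf z_k$. These variables do not enter $G$, and the integration turns $\rho_k$ into $\rho_{i'}$. This proves \eqref{arc}.

Now condition on $\mathcal B$, and take an independent $J$, uniform on $[0,m)$. Set $\Lambda(z)=g(\lfloor J+z\rfloor)-g(\lfloor J\rfloor)$, and rotate the variables so that $\mathsf z_{\lfloor J\rfloor+1}$ comes first. Properties (a) and (b) are clear. Property (c) is \eqref{arc}, since $\lfloor z\rfloor\le\lfloor J+z\rfloor-\lfloor J\rfloor\le m$.
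\end{proof}

\subsection{The nonlinear estimate}

\begin{proposition}\label{key}
There are $t_0$ and $C$, independent of $\LL$ and $P$, such that
\[
t\ge t_0,\quad \Phi(t,P)\ge1\quad\Longrightarrow\quad v(t+3,P)\ge t^{-1}e^{-C\sqrt{\ln t}}.
\]
\end{proposition}

We bound $v$ from below by an energy, in the spirit of the capacity method of \cite{Ly}. To estimate this energy, we need many paths that pay for their displacement no faster than the population grows. We find them by cyclic shifts, an idea that goes back to \cite{DM}. The Brownian part and the road part are shifted separately, since the origin of the vertical motion has to stay on the road. A Cameron-Martin shift, as in \cite{AD}, then absorbs the polynomial errors.

\begin{proof}
Put $\omega=\sqrt{\ln t}$. We write $\alpha\lesssim\beta$ for $\alpha\le e^{C\omega}\beta$, so that powers of $\ln t$ are negligible.

\medskip\noindent\emph{Step 1. An energy.}
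Let $V_\tau=v(t+3-\Sigma_\tau,X_\tau,Y_\tau)$ if $\Sigma_\tau\le t+3$, and $V_\tau=0$ otherwise. Let $H_\tau=\exp(-A\int_0^\tau V)$. By \eqref{mild}, $U(t+3-s,\X_s)+\int_0^sf(U)\,d\tau$ is a bounded martingale. Hence the drift of $e^{r\tau}H_\tau^2U$ is
\[
e^{r\tau}H^2\big(rV-2AV^2-f(V)\big)d\tau\le-Ae^{r\tau}H^2V^2d\tau.
\]
It follows that $v(t+3,P)\ge A\int_0^\infty e^{r\tau}\E[H_\tau^2V_\tau^2]\,d\tau$. Since $H_{k-1}-H_k=A\int_{k-1}^kHV$, we get
\[
\sum_{k\ge1}e^{rk}\,\E(H_{k-1}-H_k)^2\le Cv(t+3,P).
\]
Define
\[
\mathcal T_k=\{\Sigma_k\le t+1,\ |X_k|\le3,\ Y_k\le2\},\qquad G_k=H_{k-1}-H_k+H_k\one_{\mathcal T_k}.
\]
On $\mathcal T_k$, with conditional probability at least $c$, the path avoids the road and stays in $[-4,4]\times[0,3]$ during $[k,k+1]$. In that case $H_k-H_{k+1}\ge cH_k$, by Lemma~\ref{local}(a). Therefore
\begin{equation}\label{energy}
\EE:=\sum_{k\ge1}e^{rk}\,\E G_k^2\le Cv(t+3,P),\qquad\text{and}\qquad \sum_{k=1}^{n+1}G_k\ge1\ \text{ on }\mathcal T_{n+1}.
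\end{equation}
Note that $G_k$ depends only on $B|_{[0,k]}$ and $Z|_{[0,\ell_k]}$. We have to prove that $1/t\lesssim\EE$.

\medskip\noindent\emph{Step 2. Choice of a window.}
Let $k_0=\omega^{12}$ and $k_1=\omega^{14}$. For a window $j=(n,m,\xi)$, put
\[
\EE_j=\sum_{|k-n|\le k_1}e^{rk}\,\E\big[G_k^2;\ |B_k-(\xi,-h)|\le k_1^2\big].
\]
Then $\EE_j\le\EE$ and $\sum_j\EE_j\le Ck_1^5\EE$. The windows with $\Phi_j<t^{-4}$ contribute less than $1/2$ to $\Phi$. So we can fix a window such that
\begin{equation}\label{window}
\Phi_*:=\min(1,\Phi_j)\ge t^{-4},\qquad \EE_j\lesssim\Phi_*\EE.
\end{equation}
For this window $n\le t$. Set
\[
\lambda=\frac\xi{2dn},\quad\theta=\frac h{2dn},\quad\sigma=r+d(\lambda^2+\theta^2),\quad p=\frac{\Phi_*}{\Phi_j}\,p_j,\quad\Delta=\ln\frac h{n^2\Phi_*}.
\]
The numbers $\lambda$ and $\theta$ are bounded, and
\begin{equation}\label{balance}
\lambda\xi+\theta h+\ln\frac1p=\Delta+\sigma n,\qquad|\Delta|\le C\ln t.
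\end{equation}

We now define a new law $\Q$. Under it, $B$ has the law $\tilde\PP$ of a Brownian motion with drift $(\xi,-h)/n$. Thus $\tilde B_s=B_s-\frac sn(\xi,-h)$ is centred, and the density of $\tilde\PP$ up to time $k$ is
\begin{equation}\label{girs}
\exp\big(\lambda B^1_k-\theta B^2_k-(\sigma-r)k\big).
\end{equation}
Let $b$ be a constant, to be fixed in Step 4. Let $\mathsf z_i$ be the path of the increments of $Z$ on $[b+i-1,b+i]$, for $1\le i\le m$. Let $\mathcal B$ be the event that their total increment $(S^\circ,R^\circ)$ satisfies $n+S^\circ\le t$ and $|x+\xi+R^\circ|\le1$. It has probability $p_j\ge p$. Under $\Q$, the pair $(\mathsf z,\Lambda)$ is given by Lemma~\ref{cost} and is independent of $B$, and $Z$ has no jump in $[0,b]\cup[b+m,b+m+2]$.

\medskip\noindent\emph{Step 3. Cyclic shifts.}
Let $\delta=1/\lceil\ln t\rceil$ and $\e=\omega^{-5}$. We call $\delta\Z$ the grid. Condition on $F=\{\tilde B_n\in[-1,0]^2\}$, which has probability at least $c/n$, and put $h'=-B^2_n\in[h,h+1]$. For this step, extend $B|_{[0,n]}$ to $\R$ by $B_{s+n}=B_s+B_n$. The conditioned law is invariant under a change of the origin of time, made separately in each coordinate. By Gaussian tails and a union bound, with conditional probability at least $1/2$,
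\begin{equation}\label{mod}
|\tilde B^i_s-\tilde B^i_{s'}|\le C\omega\sqrt{|s-s'|+\delta}\qquad(|s-s'|\le n,\ i=1,2).
\end{equation}
Changes of origin do not affect \eqref{mod}. For $s$ in the grid, define
\begin{gather*}
z_s=\max\{-B^2_{s'}:\ s'\in\delta\Z,\ s'\le s\},\qquad \Gamma=(\theta+\e)h'+\ln\frac1p\ \ge\ \e h,\\
\gamma(s)=(\theta+\e)z_s+\Lambda(mz_s/h'),\qquad\beta(s)=-\lambda B^1_s+\frac sn(\Gamma+\lambda B^1_n).
\end{gather*}
Both $\gamma$ and $\beta$ increase by $\Gamma$ over a period $n$. Let $\G$ be the event that $F$ and \eqref{mod} hold, that $z_0=0$, and that $\gamma\le\beta$ on the grid. We claim that
\begin{equation}\label{probG}
h/n^3\lesssim\Q(\G).
\end{equation}

Assume \eqref{mod}. By \eqref{balance}, $\Gamma\le C(n+\ln t)$, so $|\beta(s+\delta)-\beta(s)|\le C$. For $q$ in the grid, set
\[
W(q)=\max_{s\in\delta\Z}\big(\gamma(s)-\beta(s+q)\big),
\]
and let $s(q)$ attain the maximum. Then $W(q+n)=W(q)-\Gamma$ and $W(q+\delta)\ge W(q)-C$. Hence $W(q+\delta)<W(q)$ for at least $\Gamma/C$ values of $q$ modulo $n$.

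Take such a $q$, and let $s=s(q)$. We have $z_s=-B^2_s$. Otherwise $z_{s-\delta}=z_s$, so $\gamma(s-\delta)=\gamma(s)$ and $W(q+\delta)\ge\gamma(s-\delta)-\beta(s+q)=W(q)$. Move the origin of $B^2$ to $s$, that of $B^1$ to $s+q$, and that of $\Lambda$ to $mz_s/h'$. The new functions are $z_{s+\cdot}-z_s$, $\gamma(s+\cdot)-\gamma(s)$ and $\beta(s+q+\cdot)-\beta(s+q)$. By the choice of $s$, the new configuration belongs to $\G$.

There are $(n/\delta)^2$ pairs $(s,s+q)$ modulo $n$. For each fixed pair, the transformation above preserves the conditioned law of $(B,\Lambda)$, by Lemma~\ref{cost}(b) and independence. Counting the pairs that lead to $\G$, we get $(n/\delta)^2\,\Q(\G\mid F)\ge c\e h$. This proves \eqref{probG}.

\medskip\noindent\emph{Step 4. Delaying the path.}
For $s\in[0,n]$, let $\bar s=\min(s,n-s)$ and $\zeta(s)=(\sqrt{1+\bar s}-1)/\omega$. For a configuration in $\G$, set
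\[
B'_s=B_s+\zeta(s)\,(-\operatorname{sgn}\lambda,\,1)\qquad(0\le s\le n).
\]
Continue $B'$ on $[n,n+1]$ by any path such that
\[
|B'^1_{n+1}-B'^1_n|\le1,\qquad B'^2_{n+1}-B'^2_n\le-b,\qquad\min_{[n,n+1]}(B'^2-B'^2_n)\ge-b-1.
\]
These three conditions have probability at least $c$. Let $\G'$ be the set of configurations $(B',\mathsf z,\Lambda)$ so obtained. Since $\int_0^n\zeta'^2\le1$, the Cameron-Martin density of the shift has $L^\omega$ norm at most $e^{C\omega}$. H\"older's inequality gives $\Q(\G)\le e^{C\omega}\Q(\G')^{1-1/\omega}$. As $\Q(\G)\ge t^{-4}$, we obtain
\begin{equation}\label{probG'}
h/n^3\lesssim\Q(\G').
\end{equation}

By \eqref{mod}, there is $C_2\ge1$ such that $|B^i_s-B^i_{s'}|\le C_2(1+|s-s'|\ln t)$ on $[0,n]$. For an integer $k\in[1,n]$, let $k'$ be the first grid point such that $k'\ge k-\zeta(k)/(2C_2\ln t)$. Then $0\le k-k'\le\zeta(k)/2\le\bar k$. As $\zeta$ is $1$-Lipschitz, $\zeta\ge\zeta(k)/2$ on $[k',k]$. Hence $|B^i_s-B^i_{k'}|\le C_2+\zeta(s)$ on this interval, and therefore
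\begin{equation}\label{delay}
\lambda B'^1_k\le\lambda B^1_{k'}+C,\qquad-B'^2_s\le z_{k'}+2C_2\quad\text{for }0\le s\le k.
\end{equation}
So at time $k$, the path $B'$ has gone no further than $B$ had at the earlier time $k'$.

Put $m_k=mz_{k'}/h'\in[0,m]$ and $m_{n+1}=m$. Note that $m_n=m$. From now on, $\ell$, $\mathcal T$ and $G_k$ are computed from $B'$. Since $z_{k'}\le h'$ and $m\le h'\le y+m+1$, we have $z_{k'}-y-1\le m_k$. Thus \eqref{delay} gives $\ell_k\le m_k+2C_2+1$ for $k\le n$. We fix $b=2C_2+2$. The conditions on $[n,n+1]$ then give $\ell_{n+1}\in[b+m,b+m+2]$ and $Y_{n+1}\le2$. We draw two conclusions:
\begin{itemize}
\item given $B'$, the variable $G_k$ depends only on the first $\lfloor m_k\rfloor$ of the $\mathsf z_i$, for $k\le n+1$;
\item $Z_{\ell_{n+1}}=(S^\circ,R^\circ)$, so $\mathcal T_{n+1}$ holds on $\G'$.
\end{itemize}

Next, set
\[
\mathcal C_k=\lambda B'^1_k-\theta B'^2_k-\sigma k+\Lambda(m_k).
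\]
For $k\le n$, we use \eqref{delay}, the inequality $\gamma(k')\le\beta(k')$ and \eqref{balance} to get
\[
\mathcal C_k\le\frac{k'}n\Delta-\sigma(k-k')+\e\Big(\frac{k'}nh'-z_{k'}\Big)+C.
\]
By \eqref{mod}, the last bracket is at most $\tilde B^2_{k'}+1\le C\omega\sqrt{1+\bar k}$. On the other hand, $\sigma(k-k')\ge c\,\omega^{-3}\sqrt{1+\bar k}-C$. Since $\e=\omega^{-5}$, for large $t$ we have on $\G'$
\begin{equation}\label{barrier}
\mathcal C_k\le\alpha_k:=\frac{k'}n\Delta-c\,\omega^{-3}\sqrt{\bar k}+C\quad(k\le n),\qquad \mathcal C_{n+1}\le\alpha_{n+1}:=\Delta+C.
\end{equation}

\medskip\noindent\emph{Step 5. Conclusion.}
By \eqref{energy} and the Cauchy-Schwarz inequality,
\begin{equation}\label{CS}
\Q(\G')^{1/2}\le\sum_{k=1}^{n+1}\E_\Q[G_k^2;\G']^{1/2}.
\end{equation}
Let $F'\supset\G'$ be the event defined by the conditions on the Brownian path alone, that is, by all of them except $\gamma\le\beta$. By \eqref{barrier}, $\one_{\G'}\le e^{\alpha_k-\mathcal C_k}\one_{F'}$. Fix the Brownian path and apply Lemma~\ref{cost}(c) with $z=m_k$. Removing the condition that $Z$ has no jump in two bounded intervals costs a constant factor. Then use \eqref{girs} to return to the original law. This yields
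\[
\E_\Q[G_k^2;\G']\le Ce^{\alpha_k}e^{rk}\,\E[G_k^2\,\pi_k],\qquad\pi_k:=\tilde\PP\big(F'\mid B|_{[0,k]}\big).
\]
We distinguish three ranges of $k$.

\emph{The end: $k\ge n-k_1$.} Here $\pi_k=0$ unless $|B_k-(\xi,-h)|\le k_1^2$. Since $n-k'\le2k_1$ and $\Phi_*\le1$,
\[
e^{\alpha_k}\le C\frac h{n^2\Phi_*}\,n^{2\min(1,2k_1/n)}\lesssim\frac h{n^2\Phi_*}.
\]
(Treat the cases $n\le k_1\ln t$ and $n>k_1\ln t$ separately.) By \eqref{window}, $\E_\Q[G_k^2;\G']\lesssim h\EE/n^2$.

\emph{The beginning: $k\le k_0$ and $k<n-k_1$.} Now $k/n\le1/\ln t$, so $\alpha_k\le C$. The event $F'$ requires $|B_k|\le k_1^2$. It also requires that $B_n$ lie in a given unit square, which has conditional probability at most $C/n$. Lastly, it requires $B^2\ge-h-C$ on $[k,n]$. A Brownian bridge of duration $s$ between heights $h_1,h_2\ge0$ stays positive with probability $1-e^{-h_1h_2/ds}\le h_1h_2/ds$. Here $h_1\le h+Ck_1^2$, $h_2\le C$ and $s\ge n/2$. Hence $\pi_k\lesssim h/n^2$, and again $\E_\Q[G_k^2;\G']\lesssim h\EE/n^2$.

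\emph{The middle.} For all other $k$ we have $\bar k\ge k_0$. Then $\alpha_k\le C\omega^2-c\,\omega^3\le-10\ln t$, and $\E_\Q[G_k^2;\G']\le Ct^{-10}\EE$.

The first two ranges contain at most $Ck_1$ indices, and the third at most $t$. Since $h/n^2\ge t^{-2}$, inequalities \eqref{probG'} and \eqref{CS} give $h/n^3\lesssim h\EE/n^2$. Thus $1/t\le1/n\lesssim\EE$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Assertion (i) is trivial for $t\ge T-4$, since $U\le M$. For smaller $t$, Lemma~\ref{local}(b) and $\bar v(T,P)=1$ give the bound for $\bar v(t,P)$ and for $\bar v(t+3,P)$. Duhamel's formula for the Robin problem and Lemma~\ref{local}(b) give
\[
\bar v(t+3,x,0)\ge c\int_{t+1}^{t+2}\int_{x-1}^{x+1}\bar u\ge c\,\bar u(t,x).
\]
As $U\le\bar U$, this proves (i).

By Lemma~\ref{local}(b), $\int_0^{T+s}\bar v(\cdot,P)\ge ce^{rs/2}$ for $s\ge2$. Lemma~\ref{lin} then provides a constant $C\ge t_0$ such that $\Phi(T+C,P')\ge1$ whenever $|P'-P|\le1$. Apply Proposition~\ref{key} at all these points, and then Lemma~\ref{local}(c). We obtain $v(t,\cdot)\ge\eta\phi_P$ for $t\ge T^+-1$. The kernel bound gives (ii), and Lemma~\ref{conv} gives (iii).
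\end{proof}

We record a by-product. Let $T_\Phi(P)=\inf\{t:\Phi(t,P)\ge1\}$. We have just seen that $T_\Phi\le T+C$. Conversely, if $\Phi(t,P)\ge1$ and $t$ is large, then $\bar v(t+3,P)\ge t^{-2}$ by Proposition~\ref{key}. With Lemma~\ref{local}(b), this gives
\begin{equation}\label{TPhi}
T_\Phi-C\le T\le T_\Phi+C\ln(2+T_\Phi).
\end{equation}

\section{Spreading speed and acceleration}\label{s:speed}

Constants may now depend on $\LL$.

\subsection{The speed and the shape}

The cumulant function of $Z$ is
\[
\kappa(\sigma,a):=\ln\E e^{-\sigma S_1-aR_1}=\frac\nu d\Big(\frac\mu{\mu+\sigma-\psi(a)}-1\Big)
\]
if $\psi(a)<\mu+\sigma$, and $\kappa=+\infty$ otherwise. For $b\ge0$, we see that $(a,b)\in\W$ if and only if $\kappa(\sigma(a,b),a)\le b$.

\begin{proof}[Proof of Theorem \ref{speed}]
Let $(a,b)\in\W$ and $\sigma=\sigma(a,b)$. The function
\begin{equation}\label{wave}
\mathcal U=e^{\sigma t-ax-by}\ \text{ in the field},\qquad\mathcal U=(1+db/\nu)\,e^{\sigma t-ax}\ \text{ on the road}
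\end{equation}
is a positive supersolution of the linearised system. By It\^o's formula, $e^{r\tau(s)}\mathcal U(t-s,\X_s)$ is a supermartingale, so $\bar v\le Me^{C(|a|+b)}\mathcal U$. Since $(1+|a|+b)/\sigma$ is bounded, we get $T\ge N-C$.

For the converse, let $J(s,\rho)=\sup_{\sigma,a}\{-\sigma s-a\rho-\kappa(\sigma,a)\}$. This function is nonnegative, finite somewhere, and infinite for $s<0$. Since $\kappa$ is convex and lower semicontinuous, it is recovered from $J$ by the same transform. For $t>0$ and $(x,y)\in\R^2$, define
\[
I(t,x,y)=\inf\Big\{\frac{(x+\ell\rho)^2+(y^++\ell)^2}{4d\tau}-r\tau+\ell J(s,\rho):\ \tau,\ell>0,\ \tau+\ell s\le t\Big\}.
\]
The expression in braces is jointly convex in $(x,y,\tau,\ell,\ell s,\ell\rho)$. Thus $I$ is convex. It is also finite and homogeneous of degree one.

Let $P_0=(x_0,y_0)\in\Omega$ and $t_1>N(P_0)$. We claim that $I(t_1,P_0)<0$. Let $(-\sigma,a,b)$ be a subgradient of $I$ at $(t_1,P_0)$. By homogeneity, $I\ge ax+by-\sigma t$ everywhere, with equality at that point. Take $t=\tau+\ell s$, and optimise over $x$ and $(s,\rho)$. This gives
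\[
(r+da^2-\sigma)\tau+by+\ell\kappa(\sigma,a)\le\frac{(y+\ell)^2}{4d\tau}\qquad(\tau,\ell>0,\ y\ge0).
\]
Hence $b_1=\max(b,\kappa(\sigma,a),0)$ is finite and $\sigma\ge\sigma(a,b_1)$. Choose $b_2\ge b_1$ with $\sigma=\sigma(a,b_2)$. Then $(a,b_2)\in\W$, and
\[
I(t_1,P_0)\le ax_0+b_2y_0-\sigma t_1\le\sigma\,(N(P_0)-t_1)<0.
\]

Fix $\tau,\ell,s,\rho$ that give a negative value in the definition of $I(t_1,P_0)$. Let $k=|P|\to\infty$ with $P/k\to P_0$, and put $n=\lfloor k\tau\rfloor$, $m=\lfloor k\ell\rfloor$. The lower bound in Cram\'er's theorem needs no moment assumption \cite[Corollary 6.1.6]{DZ}. It states that, for every $\e>0$,
\[
\PP\big(|Z_m/m-(s,\rho)|<\e\big)\ge e^{-mJ(s,\rho)-o(m)}.
\]
On this event $n+S_m\le k(t_1+\ell\e)$, and the integer $\xi$ nearest to $-x-R_m$ satisfies $|\xi|\le k|x_0+\ell\rho|+k\ell\e+o(k)$. For small $\e$ we have $\xi^2+h^2\le c_K^2n^2$, so $(n,m,\xi)$ is a window. Summing over these $\xi$ shows that $\Phi(k(t_1+\ell\e),P)\to\infty$. By \eqref{TPhi}, $\limsup T(P)/|P|\le N(P_0)$. As $N$ is Lipschitz continuous and homogeneous, compactness of the unit half circle gives $T=N+o(|P|)$.

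The spreading properties now follow from Theorem~\ref{main}. If $\psi(a)<\infty$, then $(a,b)\in\W$ for large $b$, and this proves (i). The function $\pm a/\sigma(a,b)$ vanishes at infinity and attains its maximum $1/c_K$ only at $(\pm a_K,0)$. The set $\W$ is closed, because $\psi$ is lower semicontinuous. So $c_*^\pm=c_K$ if and only if $(\pm a_K,0)\in\W$, which is (ii).
\end{proof}

\subsection{Subexponential kernels}

\begin{proof}[Proof of Theorem \ref{heavy}]
We first recall the proof of Kesten's classical bound: for every $\e>0$, $K^{*i}\le C_\e(1+\e)^iK$ for all $i\ge1$. Let $K_\delta=\min(K,\delta)$. Since $K-K_\delta$ has compact support, $K*K_\delta/K\to1+\int K_\delta$ at infinity. Hence there is $x_0$ such that $K*K_\delta\le(1+\e)K$ on $\{|x|\ge x_0\}$ for all small $\delta$. Take $\delta\le\min_{|x|\le x_0}K$. As $K*K_\delta\le\delta$, we get $K*K_\delta\le(1+\e)K_\delta$ everywhere. Iterating, and using $K\le CK_\delta$, proves the bound.

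Take $\e=r/D$. Given $S_m=s$, the law of $-R_m$ is at most $\delta_0+Ce^{rs}K(z)\,dz$. Also $K(z')\le CK(z)$ for $|z-z'|\le1$. Therefore
\[
p_j\le e^{r(t-n)}\,\E\big[e^{-rS_m};\ |x+\xi+R_m|\le1\big]\le Ce^{r(t-n)}K(x+\xi).
\]
It follows that
\[
\Phi(t,P)\le Ct^3\Psi(t,P),\qquad\Psi(t,P):=\max_z\frac{K(z)}{\max K}\exp\Big(rt-\frac{(x-z)^2+y^2}{4dt}\Big).
\]
Solving a quadratic equation shows that $T_K=\inf\{t>0:\Psi(t,P)\ge1\}$. Since $\Psi(t+s,P)\ge e^{rs}\Psi(t,P)$, we obtain $T_K\le T_\Phi+C\ln(2+T_\Phi)$.

Conversely, let $z$ attain the minimum that defines $T_K$. Then $(x-z)^2+y^2\le c_K^2T_K^2$. Take the window with $n=\lceil T_K\rceil+1$, $m=1$ and $\xi=\lfloor z-x\rfloor$, and take $t=n+1$. The paths with one visit to the road, lasting less than $1$ and containing one jump, give $p_j\ge cK(z)$. Thus $\Phi(n+1,P)\ge cn^{-2}$, and \eqref{Phigrow} yields $T_\Phi\le T_K+C\ln(2+T_K)$. We conclude with \eqref{TPhi}.
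\end{proof}

\subsection{The influence of the intensity and of the range}

\begin{proof}[Proof of Theorem \ref{scaling}]
Call a pair $(a,b)$ \emph{reduced} if $a>0$, $b\ge0$ and $\psi(a)\le r+db^2+\frac{d\mu b}{\nu+db}$. Then $c_0:=L\Theta(D)$ is the infimum of the ratio $(r+db^2)/a$ over reduced pairs. If $(a,b)\in\W$ and $a>0$, then $(a,\sqrt{a^2+b^2})$ is reduced. Hence $c_0\le c_*$.

A reduced pair with $b>a_K$ has the same ratio as $(qa,a_K)$, where $q=2r/(r+db^2)<1$. The latter pair is reduced, because $\psi(qa)\le q\psi(a)$ and $qb\le a_K$. So we may restrict to pairs with $r+db^2\le2r$. Such a pair lies in $\W$. If $c$ is its ratio, then $c_*\le c+da\le c+2dr/c$. Letting $c\to c_0$ gives the upper bound.

Finally, let $M_k$ be the moments of $K$. The quantity $\Theta(D)/\sqrt D$ is the same infimum with $\psi(a)$ replaced by
\[
D\varphi(a/\sqrt D)=\sum_{k\ge1}\frac{M_{2k}\,a^{2k}}{(2k)!}\,D^{1-k},
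\]
which is nonincreasing in $D$. The terms $k=1$ and $k=2$ force $a\le C(r+db^2)^{1/2}$ and $a\le CD^{1/4}(r+db^2)^{1/4}$, with $C$ independent of $D$. Hence $\Theta(D)/\sqrt D\ge c\max(1,D^{-1/4})$.
\end{proof}

\section{Discussion}\label{s:disc}

Whatever the motion on the road, saturation delays the invasion by at most $(1/r+o(1))\ln T$. The linearised system thus predicts the arrival time even for irregular kernels, for which no asymptotic expansion of the heat kernel is available. The Appendix shows that the delay is nearly maximal when the jumps on the road are rare and long.

Leaving compact support changes the role of the traffic intensity. Suppose that $K$ is even and $L=1$, and that $\varphi$ is finite exactly on $[-a_0,a_0]$, with $0<a_0<a_K$. Then $D_*=0$, so any amount of traffic enhances the speed. Moreover, $(a_0,0)\in\W$ as long as $D\varphi(a_0)\le r+da_0^2$. In this whole range $c_*=r/a_0+da_0$, independently of $D$, $\mu$ and $\nu$. Similarly, $D$ does not appear in the formula for $T_K$. The diffusivity of the field does appear, and \eqref{weibull} shows that it advances the invasion along the road by a power of $|x|$ when $\beta>2/3$.

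We do not know whether the error $O(\sqrt{\ln T})$ in Theorem~\ref{main} is optimal. Nor does the theorem locate the front inside the interval $[T,T^+]$ for a given generator.

\appendix
\section*{Appendix: optimality of the delay}
\addcontentsline{toc}{section}{Appendix: optimality of the delay}

We prove Proposition~\ref{optimal} by the ballot argument that underlies \cite{Br}, applied to a random walk indexed by the local time.

\medskip\noindent\emph{Choice of the road.}
After rescaling, we may assume that $\max\operatorname{supp}K=1$, so that $\ln\varphi(s)\sim s$ as $s\to\infty$. Take $D=e^{-k}$ and $L=k^2$, with $k$ large. Let $(a,b)\in\W$ attain the speed $c_*$, and put $\sigma=\sigma(a,b)=ac_*$.

For fixed $\e>0$ and large $k$, $((1-\e)/k,0)\in\W$. Hence $c_*\le(r+o(1))k$. On the other hand, $\psi(a)/a\le c_*+\mu/a$, while $\psi(a')/a'\ge e^{\e k/2}$ for $a'\ge(1+\e)/k$. Hence $a\le(1+o(1))/k$. It follows that $\sigma\to r$ and $c_*\to\infty$. We fix $k$ such that $\gamma\sigma<1$ and $c_*>c_K$.

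The only local minimum of $\sigma(a,b)/a$ in the quadrant has value $c_K$. So the inequality that defines $\W$ is an equality at $(a,b)$, that is, $\kappa(\sigma,a)=b$. Also $b>0$. Otherwise we could raise $b$ to $\e$ and move $a$ towards $a_K$ by a small multiple of $\e$, which would stay in $\W$ and decrease the ratio.

\medskip\noindent\emph{A random walk.}
The plane wave \eqref{wave} now solves the linearised system. Start from $(x,0)$, where $|x-c_*t|\le C\ln t$. Let $\hat\PP$ be the law obtained by weighting with the martingale $e^{r\tau(s)}\mathcal U(t-s,\X_s)/\mathcal U(t,x,0)$. Under $\hat\PP$, $B$ has drift $-2d(a,b)$, and the jump measure of $Z$ is multiplied by $e^{-\sigma s-a\rho}$. Along the process, $\bar U/\mathcal U$ is a martingale and $U/\mathcal U$ is a submartingale.

Let $\varsigma_i$ be the true time at which the local time reaches $i$, and let $(x_i,0)$ be the position at that time. Put $\chi_i=x_i-c_*(t-\varsigma_i)$, so that $\mathcal U=e^{-a\chi_i}$ there. Under $\hat\PP$, $(\varsigma_i,\chi_i)$ is a random walk whose steps have a density. Since $b>0$, the duration of a step and the largest displacement during a step have exponential tails. For $(a',\sigma')$ near $(a,\sigma)$,
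\[
\ln\E\,e^{r\tau(\varsigma_1)-\sigma'\varsigma_1-a'(x_1-x)}=\kappa(\sigma',a')-\sqrt{(\sigma'-r-da'^2)/d}.
\]
On the line $\sigma'=c_*a'$, this function vanishes at $a'=a$. It is nonnegative nearby, by the minimality of $c_*$. Its derivative along the line therefore vanishes, which means that $\chi$ has centred steps.

We use two classical facts. A centred walk with finite positive variance stays above $-z$ for $i$ steps with probability at most $C(1+z)/\sqrt i$ \cite{Ko}. By the local limit theorem \cite{St}, $(\varsigma_i,\chi_i)$ lies in a given unit square with probability at most $C/i$. This probability is at least $c/i$ if $i$ is large and the square is within $O(\sqrt i)$ of the mean.

\medskip\noindent\emph{The linear solution.}
The events $\{\varsigma_i\in[t-2,t-1],\ |\chi_i|\le1,\ \varsigma_{i+1}-\varsigma_i>1\}$ are disjoint. At least $c\sqrt t$ of them have probability at least $c/t$. Stop the process at the first $\varsigma_i\in[t-2,t-1]$ with $|\chi_i|\le1$, or at time $t$ if there is none. In the first case $\bar U/\mathcal U\ge c$. Hence
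\[
\bar v(t,x,0)\ge c\,t^{-1/2}e^{\sigma t-ax}.
\]
Together with $T\ge N-C$, this gives $x/c_*-C\le T(x,0)\le x/c_*+\frac1{2\sigma}\ln x+C$ for large $x$.

\medskip\noindent\emph{The nonlinear solution.}
Stop the process at the first $\varsigma_i$ with $a\chi_i\le-2\ln t$, or at time $t$. Since $U\le M$,
\[
e^{ax-\sigma t}\,v(t,x,0)\le Mt^{-2}+C\,\hat\PP\big(\text{no stop before }t,\ \X_t\in\operatorname{supp}v_0\big).
\]
On the last event, let $i$ be the last index with $\varsigma_i\le t$. Outside an event of probability $O(t^{-2})$, we have
\[
|\chi_i|\le\ln^2t,\qquad t-\varsigma_i\le\ln^2t,\qquad|i-t/\hat\E\varsigma_1|\le\sqrt t\ln t.
\]
Fix such an $i$, and split the walk into three parts of equal length, up to one step. The first part stays above $-C\ln t$. The last part, read backwards from its endpoint, stays above $-C\ln^2t$. Given these two, the middle part must end in a prescribed square of side $C\ln^2t$. The probability is therefore at most $(\ln t)^Ct^{-2}$. Summing over $i$, we obtain
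\[
v(t,x,0)\le(\ln t)^C\,t^{-3/2}e^{\sigma t-ax}.
\]
At $t=T+\gamma\ln T$, the right side is at most $(\ln x)^Cx^{\gamma\sigma-1}$ when $\gamma\ge0$, and it tends to $0$. For $\gamma<0$ the conclusion follows from Theorem~\ref{main}(i). \qed

\end{document}
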